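\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\e}[1]{\mathbf{e}^{#1}}
\newcommand{\eps}{\varepsilon}

\title{Counting Critical Values Through Ascending Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial contract, an agent responds to a promised share of the principal's reward by choosing a subset of $n$ costly actions. The shares at which his response changes are called critical values. Baldwin, D\"utting, Feldman and Schlesinger (2026) proved that there are $O(n^2)$ of them whenever the reward function belongs to the class \emph{All Substitutes and Complements} (ASC). Their proof describes ASC geometrically, treats generic costs, and reaches all other costs by perturbation.

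We give a three-paragraph proof directly from the definition of ASC. A single pass of price increases, from the most expensive action to the cheapest, shows that every demand set has a cheapest member that uniquely minimizes the usual rank potential. The bound of $n(n+1)/2$ follows at once. The proof needs no demand types, genericity or perturbation, and it quotes no earlier result. We also give a short self-contained proof of their demand query theorem.
\end{abstract}

\section{Introduction}

The \emph{combinatorial action model} \cite{DEFK} is one of the basic settings of algorithmic contract design (see the survey \cite{Feldman}). An agent works on a project for a principal by selecting a set $S$ out of $n$ hidden actions. He pays an additive cost $c(S)$, and the project succeeds with probability $f(S)$. The principal steers his choice by promising him a share $\alpha$ of the reward.

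As $\alpha$ grows, the agent switches between sets at finitely many \emph{critical values}. These can be listed with demand queries, so a polynomial bound on their number, together with an efficient demand query, gives an efficient algorithm for the optimal contract \cite{ES,DFG,DDPP}. Such bounds were proved for gross substitutes \cite{DEFK}, supermodular \cite{DFG,DDPP} and ultra \cite{FY} rewards. Baldwin, D\"utting, Feldman and Schlesinger \cite{BDFS} then introduced ASC, a class that contains all three, and proved a quadratic bound for all of it.

The quadratic bounds in \cite{DEFK,FY,BDFS} rest on the same short potential argument. Most of the work goes into preparing for that argument: one describes how the response changes when costs are generic, and then shows that generic costs are the worst case. In this work, we show that this preparation can be skipped.

\subsection{Our Contribution}

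\paragraph{Critical values via ascending prices.}
Our main contribution is a new proof of the main result of \cite{BDFS} (Theorem~4.1 there), with the constant that the original proof gives.

\begin{mainthm}[Theorem~\ref{thm:main}]
For every ASC reward function and every vector of non-negative costs, there are at most $n(n+1)/2$ critical values.
\end{mainthm}

The quadratic order is best possible, already for gross substitutes \cite{DEFK}. The only earlier proof that we know of is the original one, which has four steps (the numbering refers to \cite{BDFS}).
\begin{enumerate}
\item The definition of ASC is translated into a condition on normal vectors of facets in price space (Proposition~3.4). This relies on Lemma~5.2, and through it on a characterization of demand types quoted from other work (Theorem~5.2).
\item The cost vectors whose ray meets several facets at once are shown to have measure zero (Lemma~4.1).
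\item A perturbation lemma quoted from \cite{DEFK} is used to discard these cost vectors, as well as those with two equal entries (Lemma~4.2).
\item For the remaining cost vectors, each facet crossing is shown to increase the sum of the cost ranks of the chosen actions.
\end{enumerate}
We keep the potential of the last step, which is due to \cite{DEFK}, and remove the first three steps. The idea is to compare all the sets that are tied at a critical value, however many there are. We eliminate them by raising prices in decreasing order of cost. Whenever a set is eliminated, the definition of ASC supplies a replacement. The order of elimination forces the replacement to have smaller potential and no larger cost. Equal costs, zero costs and multi-way ties need no separate treatment.

\paragraph{Efficient demand queries.}
For completeness, we also reprove the second result of \cite{BDFS} (Theorem~5.1 there).

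\begin{mainthm}[Theorem~\ref{thm:query}]
In a succinct demand-type family, demand queries can be answered in polynomial time using value queries.
\end{mainthm}

Here the algorithm and the statement of the key lemma are those of \cite{BDFS}, up to a small change. What we add is a direct analysis that needs neither of the two results quoted there (Lemma~5.1 and Theorem~5.2).

\subsection{Further Related Work}

\paragraph{Combinatorial contract design.}
D\"utting, Ezra, Feldman and Kesselheim \cite{DEFK} introduced the model, the view of a best response as a demand query, and the rank potential. They control the changes in the response by following a greedy demand algorithm under generic costs. Feldman and Yashin \cite{FY} take the same route for ultra rewards. For supermodular rewards the responses are nested, which gives a linear bound \cite{DFG,DDPP}. A multi-agent analogue of critical values is studied in \cite{EFMS}.

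\paragraph{Demand types and exchange arguments.}
Demand types are due to Baldwin and Klemperer \cite{BK}. Changing prices to extract exchange properties of demand sets is a familiar device for gross substitutes; see, e.g., \cite{GS}. Our elimination order is that of the reverse-delete greedy algorithm \cite{Kruskal}, and Lemma~\ref{lem:least} is an analogue of Gale's theorem that a matroid on an ordered ground set has a componentwise optimal basis \cite{Gale}. The use of a known list of edge directions for optimization over set families appears in \cite{OR}. None of these results is invoked below.

\section{Model and Preliminaries}\label{sec:model}

We recall the model and the class ASC in Section~\ref{sec:contracts}, and critical values in Section~\ref{sec:critical}.

\subsection{The Combinatorial Contracts Model}\label{sec:contracts}

\paragraph{Contracts with combinatorial actions.}
An instance consists of actions $[n]=\{1,\dots,n\}$, a reward function $f:2^{[n]}\to\reals_{\ge0}$, and costs $c\in\reals^n_{\ge0}$. We do not need $f$ to be monotone or normalized. For $x\in\reals^n$, write $x(S)=\sum_{i\in S}x_i$. Under the contract $\alpha$, the agent picks a set $S_\alpha$ that maximizes $\alpha f(S)-c(S)$, preferring a larger reward in case of a tie.

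\paragraph{Best response and demand set.}
The utility of $S$ at prices $p\in\reals^n$ is $u(p,S)=f(S)-p(S)$. The \emph{demand set} $D_f(p)$ consists of all sets of maximum utility, and its members are said to be \emph{demanded}. For $\alpha>0$, the maximizers of $\alpha f(S)-c(S)$ are exactly the members of $D_f(c/\alpha)$.

\paragraph{The class ASC.}
Let $\e{i}$ denote the $i$th unit vector, and $\triangle$ the symmetric difference.

\begin{definition}[ASC; Definition~2.3 of \cite{BDFS}]\label{def:asc}
The function $f$ is \emph{ASC} if, whenever $p\in\reals^n_{\ge0}$, $S\in D_f(p)$, $i\in[n]$ and $\delta\ge0$, some $T\in D_f(p+\delta\e{i})$ satisfies $|(S\setminus\{i\})\triangle T|\le1$ or $T\subseteq S$.
\end{definition}

In both cases $T$ has at most one element outside $S$. Hence, for all $p\in\reals^n_{\ge0}$ and $i\in[n]$,
\begin{equation}\label{eq:one}
\text{for every } S\in D_f(p) \text{ there is } T\in D_f(p+\e{i}) \text{ with } |T\setminus S|\le1. \tag{$\star$}
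\end{equation}
This is the only property of ASC that we use.

\subsection{Critical Values}\label{sec:critical}

Each set $S$ defines a \emph{line} $\alpha\mapsto\alpha f(S)-c(S)$. The upper envelope
\[
U(\alpha)=\max_{S\subseteq[n]}\bigl(\alpha f(S)-c(S)\bigr)
\]
is convex and has finitely many linear pieces. A value $\alpha>0$ is \emph{critical} if the slope of $U$ changes there, or equivalently, if $f(S_\alpha)$ jumps there. Only $\alpha\le1$ matters to the principal, but our bound counts all critical values in $(0,\infty)$.

\section{Poly-Many Critical Values for ASC}\label{sec:main}

This section contains the entire proof of the following theorem.

\begin{theorem}\label{thm:main}
If $f$ satisfies \eqref{eq:one}, and in particular if $f$ is ASC, then for every $c\in\reals^n_{\ge0}$ there are at most $n(n+1)/2$ critical values.
\end{theorem}

Number the actions so that $0\le c_1\le\dots\le c_n$, breaking ties arbitrarily. Following \cite{DEFK}, let
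\[
\Phi(S)=\sum_{i\in S}i .
\]

\begin{lemma}\label{lem:least}
Let $f$ satisfy \eqref{eq:one} and let $p\in\reals^n_{\ge0}$. There is a set $L\in D_f(p)$ such that every other $S\in D_f(p)$ has $c(L)\le c(S)$ and $\Phi(L)<\Phi(S)$.
\end{lemma}

\begin{proof}
Start at prices $p$ and run rounds $i=n,n-1,\dots,1$. In round $i$, if some currently demanded set omits $i$, raise the price of $i$ by $1$; otherwise do nothing. Such a raise leaves the maximum utility unchanged, so its only effect on the demand set is to delete the members that contain $i$. Thus the demand set only shrinks, and after round $i$ all its members agree on the actions $i,\dots,n$. At the end a single set $L$ remains.

Now follow any $S\in D_f(p)$ through the rounds. If $S$ is deleted in round $i$, use \eqref{eq:one} to replace it by a set $T$ that survives this round and has $|T\setminus S|\le1$, and continue with $T$. We have $i\in S\setminus T$. Both sets were demanded just before round $i$, so they agree on all actions above $i$. Hence the replacement removes $i$, possibly removes other actions, and adds at most one action, whose index is below $i$. It therefore strictly lowers $\Phi$ and does not raise the cost. We end at $L$, after at least one replacement unless we started there.
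\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha_1<\dots<\alpha_k$ be the critical values, where we may assume $k\ge1$, and put $\alpha_{k+1}=\alpha_k+1$. Let $L_t$ be the set given by Lemma~\ref{lem:least} at prices $c/\alpha_t$. The line of any $S\in D_f(c/\alpha_t)$ has slope $f(S)=(U(\alpha_t)+c(S))/\alpha_t$. So the line of $L_t$ is the flattest one that meets the envelope at $\alpha_t$, and it coincides with $U$ immediately to the left of $\alpha_t$. For $t\le k$, the line of $L_{t+1}$ therefore coincides with $U$ on all of $[\alpha_t,\alpha_{t+1}]$, where $U$ is linear. Thus $L_{t+1}\in D_f(c/\alpha_t)$, and $L_{t+1}\ne L_t$ because the slope changes at $\alpha_t$. By Lemma~\ref{lem:least},
\[
0\le\Phi(L_1)<\Phi(L_2)<\dots<\Phi(L_{k+1})\le\frac{n(n+1)}2 .
\]
These are integers, so $k\le n(n+1)/2$.
\end{proof}

\begin{example}
Let $f(\emptyset)=0$, $f(\{1\})=f(\{2\})=3$, $f(\{1,2\})=4$ and $c=(0.1,0.1)$. This is the instance in Figure~5(b) of \cite{BDFS}, whose costs the original proof has to perturb. The sets $\emptyset,\{1\},\{2\}$ tie at $\alpha_1=1/30$, and the sets $\{1\},\{2\},\{1,2\}$ tie at $\alpha_2=1/10$. Our proof selects $L_1=\emptyset$, $L_2=\{1\}$ and $L_3=\{1,2\}$, with potentials $0<1<3$.
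\end{example}

\section{Computing Demand Queries}\label{sec:query}

We now turn to the second result of \cite{BDFS}, which is stated in terms of demand types. Nothing in this section is needed for Section~\ref{sec:main}.

The prices in $\reals^n$ at which several sets are demanded form a union of $(n-1)$-dimensional \emph{facets}, which separate the regions of unique demand. Let $V(f)$ be the set of non-zero vectors in $\{-1,0,1\}^n$ that are normal to a facet, and let $\chi_S$ be the characteristic vector of $S$. We need one fact about $V(f)$:
\begin{equation}\label{eq:facet}
\text{if } D_f(r)=\{S,T\} \text{ with } S\ne T, \text{ then } \chi_T-\chi_S\in V(f).
\end{equation}
Indeed, near $r$ all other sets are strictly worse, so there the regions of $S$ and $T$ are separated by the hyperplane $u(\cdot,S)=u(\cdot,T)$, whose normal is $\chi_T-\chi_S$.

A \emph{succinct} demand-type family comes with an algorithm that, in time polynomial in $n$, lists a set $V_n\subseteq\{-1,0,1\}^n$ containing $V(f)$ for every $n$-action function $f$ in the family. It thus suffices to prove the following.

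\begin{theorem}\label{thm:query}
Given prices $p\in\reals^n$, a set $V$ with $V(f)\subseteq V\subseteq\{-1,0,1\}^n$, and a value oracle for $f$, one can find a member of $D_f(p)$ in time polynomial in $n$ and $|V|$, using at most $n(|V|+1)$ value queries.
\end{theorem}

The next lemma is one direction of Lemma~5.2 of \cite{BDFS}. We prove it from scratch by standard lexicographic tie-breaking.

\begin{lemma}\label{lem:step}
Let $p,q\in\reals^n$ agree outside coordinate $i$, and let $S\in D_f(p)$. Then either $S\in D_f(q)$, or some $T\in D_f(q)$ has $i\in S\triangle T$ and $\chi_T-\chi_S\in V(f)$.
\end{lemma}

\begin{proof}
Suppose $S\notin D_f(q)$. Let $\mathcal A$ be the class of sets that agree with $S$ on $i$, and $\mathcal B$ the class of all other sets. The price of $i$ does not affect comparisons within a class. So at prices $q$ the set $S$ is still best in $\mathcal A$, and $D_f(q)$ consists of the best sets in $\mathcal B$.

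For $\eps>0$, put $r_j=q_j-\eps2^j$ if $j\in S$, and $r_j=q_j+\eps2^j$ otherwise. Then
\[
u(r,X)=u(q,X)+\eps\sum_{j\in S}2^j-\eps\sum_{j\in X\triangle S}2^j .
\]
The last sum vanishes at $X=S$ and takes distinct values for distinct $X$. Hence, for small $\eps$, at prices $r$ the set $S$ is the unique best set in $\mathcal A$, and $\mathcal B$ has a unique best set $T$, which lies in $D_f(q)$. Exactly one of $S$ and $T$ contains $i$, so we can shift $r_i$ until they tie. The demand set is then $\{S,T\}$, and \eqref{eq:facet} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Put $S_0=\emptyset$. For $i=1,\dots,n$, let $S_i$ maximize $u(p,T)$ over the sets $T\subseteq[i]$ with $\chi_T-\chi_{S_{i-1}}\in V\cup\{0\}$. Return $S_n$. Each step examines at most $|V|+1$ sets.

For the analysis only, fix $M>\max_X f(X)$ and let $p^i=(p_1,\dots,p_i,M,\dots,M)$. Dropping an action priced at $M$ strictly increases utility, so $D_f(p^i)$ consists of the maximizers of $u(p,\cdot)$ among the subsets of $[i]$. In particular $S_0\in D_f(p^0)$. If $S_{i-1}\in D_f(p^{i-1})$, then by Lemma~\ref{lem:step} one of the sets examined in step $i$ lies in $D_f(p^i)$, and hence so does $S_i$. By induction, $S_n\in D_f(p^n)=D_f(p)$.
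\end{proof}

\begin{remark}[ASC as a demand type]
In \cite{BDFS}, ASC is also described by the condition that every vector in $V(f)$ either has all its non-zero entries of one sign, or has the form $\e{a}-\e{b}$. A reader who takes this as the definition obtains \eqref{eq:one} directly from Lemma~\ref{lem:step}. If $S$ stays demanded when the price of $i$ rises, take $T=S$. Otherwise $i\in S$, so the vector $\chi_T-\chi_S\in V(f)$ given by the lemma has entry $-1$ at $i$. It therefore has at most one positive entry, that is, $|T\setminus S|\le1$. Thus Theorem~\ref{thm:main} holds under either description.
\end{remark}

\appendix
\section{Disclosing AI and LLM Usage}

The proofs and the text of this paper were produced by a large language model.

\end{document}
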